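# Distributed full-duplex: half the capacity gap, and the high-SNR sum capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Sabharwal determined the capacity region of the three-node full-duplex network with a wireless side-channel to within one bit per user, or two bits in total. We reduce this to 0.506 bit per user, or to one bit in total, for all channel parameters. The gap tends to zero at high SNR unless the uplink and the interference link have comparable strength. A new scheme determines the high-SNR sum capacity of the interference-limited network up to a vanishing additive error, including in that remaining case. It follows that the one-bit gap of Bai and Sabharwal is sharp for their scheme.

## 1. Model

We use the model of [1], rescaled. Put
$$S=\mathrm{SNR}_1>0,\quad Q=\mathrm{INR}>0,\quad b=\mathrm{SNR}_2/\mathrm{INR}>0,\quad \Gamma=\mathrm{SNR}_{\rm side}\ge0,$$
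and let $W\ge0$ be the ratio of the side-channel bandwidth to the main bandwidth. A code of length $n$ uses the real channels
$$Y_k=X_k+U_k+Z_k,\qquad V_k=U_k+N_k\qquad(1\le k\le n),$$
$$Y'_l=\sqrt\Gamma\,U'_l+Z'_l\qquad(1\le l\le\lfloor Wn\rfloor).$$
The noises are independent centered Gaussians. The $Z_k$ and $Z'_l$ have variance $1$, and the $N_k$ have variance $1/b$.

The downlink message $M_1$ and the uplink message $M_2$ are independent and uniform.

- The uplink mobile sends $(U,U')$, a function of $M_2$, subject to $\mathbb E\|U\|^2/Q+\mathbb E\|U'\|^2\le n$.
- The base station sends $X_k=f_k(M_1,V^{k-1})$, subject to $\mathbb E\|X\|^2\le nS$. It decodes $M_2$ from $(V,M_1)$.
- The downlink mobile decodes $M_1$ from $(Y,Y')$.

Logarithms are binary. A message with $2^{nR/2}$ values has rate $R$, so a single link has capacity $\log(1+\mathrm{SNR})$ bit/s/Hz. To normalize by the total bandwidth, as [1] does, divide every gap below, old and new, by $1+W$.

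Let $\mathcal C$ be the capacity region and $C_{\rm sum}$ the sum capacity. An achievable region is **within $(\delta_1,\delta_2)$ of capacity** if it contains $((R_1-\delta_1)^+,(R_2-\delta_2)^+)$ for every $(R_1,R_2)\in\mathcal C$. We call $\delta_1+\delta_2$ the total gap.

For $\lambda\in[0,1]$ put
$$Q_\lambda=(1-\lambda)Q,\qquad D(\lambda)=W\log(1+\lambda\Gamma/W),$$
with $D=0$ when $W=0$. A **power split** is a nonnegative tuple $\pi=(\lambda,A,s,B,u)$ with $\lambda\le1$, $A+s=S$ and $B+u=Q_\lambda$. Put
$$K(\pi)=1+s+u+(\sqrt A+\sqrt B)^2=1+S+Q_\lambda+2\sqrt{AB}.$$

## 2. Previous results and what is new

### Previous results

Bai and Sabharwal [1, Theorem 2] proved that their bin-and-cancel scheme is within $(1,1)$ of capacity. The scheme combines binning with Han–Kobayashi coding [4] and the Etkin–Tse–Wang power split [5]. The multi-antenna extension [2] gives the same constant in the scalar case. For $W=0$, [1] also finds the high-SNR sum capacity up to a factor $1+o(1)$, and conjectures that the base station's causal observations do not increase the sum rate.

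Shen, Farsani and Yu [3] studied the case $W=0$, using the base station as a decode-and-forward relay. They proved a gap of 1 bit in general and about 0.6358 bit under strong interference. Under very strong interference the capacity region is known exactly [1, 3]. These are the best results I know of for this network.

(For $\mathrm{INR}\ge\mathrm{SNR}_2$, the proof in [1] displays a sum-rate gap of 1. That display omits the first term of their sum-rate outer bound. Restoring it gives 2, which leaves their theorem intact. Corollary 4 shows that 2 is the true value.)

### New results

For a power split $\pi$ and $\theta\in(0,1]$, let $\mathcal R(\pi,\theta)$ be the set of nonnegative pairs satisfying
$$\begin{aligned}R_1&\le\log(1+\theta s),\\ R_2&\le\log(1+bu),\\ R_1+R_2&\le D(\lambda)+\log K(\pi)+\log\big(\theta+b(1-\theta)\big).\end{aligned}\tag{1}$$
Let $\mathcal R$ be the closed convex hull of these sets. This region combines the relaying of [3] with the binning of [1]. The new content of the first theorem comes from a new converse.

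**Theorem 1.** For all channel parameters, $\mathcal R$ is achievable and has the following properties.

**(a)** It is within $(\log\frac32,\log\frac43)$ of capacity, a total gap of one bit. It is also within $(0.506,\,0.506)$ of capacity.

**(b)** It is within $(\delta_1,\delta_2)$ of capacity whenever $\delta_1,\delta_2\ge0$ and $\delta_1+\delta_2=\log(1+b)$. In particular, it is within $(\frac12,\frac12)$ when $\mathrm{INR}\ge\mathrm{SNR}_2$.

**(c)** If $\varepsilon=\max\{S^{-1/3},b^{-1/2}\}<1$, it is within $(\delta,\delta)$ of capacity for $\delta=2\log\frac1{1-\varepsilon}$.

Consider the scaling of [1], where $\mathrm{SNR}_1=\mathrm{SNR}_2=\mathrm{SNR}$ and $\mathrm{INR}=\mathrm{SNR}^\alpha$. For every $\alpha\ne1$ and every side-channel, parts (b) and (c) give the whole capacity region up to an error that is polynomially small in SNR.

When $b$ is of constant order, $\mathcal R$ is not asymptotically optimal, and a new scheme is needed. Define
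$$\Sigma(\lambda)=D(\lambda)+\log\big(1+(\sqrt S+\sqrt{Q_\lambda})^2\big)+\log(1+b).$$
By [1, Theorem 1], or by Proposition 5 below, every achievable pair satisfies, for some $\lambda$,
$$R_1\le\log(1+S),\qquad R_2\le\log(1+bQ_\lambda),\qquad R_1+R_2\le\Sigma(\lambda).\tag{2}$$

**Theorem 2.** There is an absolute constant $c$ with the following property. For all channel parameters, all $\lambda\in[0,1)$ and all $\varepsilon\in(0,\frac12]$, a nonnegative pair is achievable if
$$R_1\le\log S-c\log\tfrac1\varepsilon,\qquad R_2\le\log(bQ_\lambda)-c\log\tfrac1\varepsilon,\qquad R_1+R_2\le\Sigma(\lambda)-\varepsilon.$$

**Corollary 3 (sum capacity).** Let $\Lambda=\min\{S,Q\}\min\{1,b\}\,2^{-D(1)}$. There is an absolute constant $c'>0$ such that, as $\Lambda\to\infty$,
$$C_{\rm sum}=\max_\lambda\Sigma(\lambda)-O\big((1+W)\Lambda^{-c'}\big).$$
In particular, with no side-channel,
$$C_{\rm sum}=\log\left[\big(\sqrt{\mathrm{SNR}_1}+\sqrt{\mathrm{INR}}\big)^2\Big(1+\frac{\mathrm{SNR}_2}{\mathrm{INR}}\Big)\right]+o(1).$$

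In the scaling above with $\Gamma=\mathrm{SNR}^\beta$ and $\beta\ge0$, we have $\Lambda\to\infty$ exactly when $W\beta<\min\{\alpha,2-\alpha\}$. This is the entire regime in which the multiplexing gain found in [1] is below 2.

**Corollary 4 (sharpness).** Take $S=Q\to\infty$, $b=1$ and $\Gamma=0$.

**(a)** Every scheme in which $X$ depends only on $M_1$ has total gap at least $2-o(1)$. This includes all four schemes of [1].

**(b)** The region $\mathcal R$ has total gap at least $1-o(1)$.

Thus no better analysis of bin-and-cancel can improve the constant of [1], and the conjecture in [1] fails by as much as two bits. Also, the total gap in Theorem 1(a) is optimal for $\mathcal R$.

### Origin of the methods

The converse uses Costa's concavity of entropy power [6], which he applied to interference channels in [7]. It also uses auxiliary receivers, in the spirit of Gohari and Nair [8]; see Polyanskiy and Wu [9] for a related entropy comparison. Here a single tangent line to the entropy power controls both the downlink rate and the sum rate, even though the base station adapts to what it hears.

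The scheme behind Theorem 2 draws on interference neutralization [10, 11] and on the use of expanding maps as analog codes [12].

### Notation

For vectors of length $n$, write $\bar h=\frac2n h-\log(2\pi e)$ and $\bar I=\frac2n I$, and likewise for length $m$. Thus $\bar h(\xi)\le\log(\mathbb E\|\xi\|^2/n)$, with equality for i.i.d. centered Gaussian coordinates. All constants in $O(\cdot)$ are absolute.

## 3. The outer bound

We use the following published result.

**Costa's concavity theorem [6].** Let $\xi\in\mathbb R^n$ have finite second moment, and let $Z$ be an independent standard Gaussian vector. Then $t\mapsto 2^{\bar h(\xi+\sqrt tZ)}$ is concave on $(0,\infty)$.

**Proposition 5.** For every $(R_1,R_2)\in\mathcal C$ there are a power split $\pi$ and a number $j\in[0,1]$ such that
$$2^{R_1}\le(1+s/v)(1-j+jv)\quad\text{for all }v\ge1,\tag{3}$$
$$2^{R_2}\le1+bu,\tag{4}$$
$$2^{R_1+R_2-D(\lambda)}\le K(\pi)\Big(\sqrt j+\sqrt{b(1-j)}\Big)^2.\tag{5}$$

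*Proof.* Take a sequence of codes with vanishing error probability. Below, $o(1)$ denotes a term from Fano's inequality. It does not depend on the auxiliary parameters $v$ and $t$.

**Step 1: the power split.** Let $\Omega=(M_2,N,Z')$. Then $\Omega$, $M_1$ and $Z$ are independent, and $U,V,Y'$ are functions of $\Omega$. Put
$$\hat X_k=\mathbb E[X_k\mid V^{k-1}],\qquad \hat U_k=\mathbb E[U_k\mid V^{k-1}].$$
Since $X_k=f_k(M_1,V^{k-1})$, we also have $\hat X_k=\mathbb E[X_k\mid\Omega]$. Define
$$\lambda=\tfrac1n\mathbb E\|U'\|^2,\quad A=\tfrac1n\mathbb E\|\hat X\|^2,\quad B=\tfrac1n\mathbb E\|\hat U\|^2,\quad s=S-A,\quad u=Q_\lambda-B.$$
By orthogonality, $\mathbb E\|X-\hat X\|^2\le ns$ and $\mathbb E\|U-\hat U\|^2\le nu$. Moreover,
$$\mathbb E[X_kU_k]=\mathbb E[\hat X_kU_k]=\mathbb E[\hat X_k\hat U_k].$$
Cauchy–Schwarz gives $\mathbb E\|Y\|^2\le nK(\pi)$, so
$$\bar h(Y)\le\log K(\pi).\tag{6}$$
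The Gaussian capacity bound for the side-channel gives $\frac2nI(M_2;Y')\le D(\lambda)$.

**Step 2: the tangent line.** For $t>0$ put
$$Y^{(t)}=X+U+\sqrt t\,Z,\qquad \tau=(M_1,Y'),\qquad \varphi(t)=\bar h(Y^{(t)}\mid\tau).$$
The noise $Z$ is independent of $(X,U,\tau)$. By Costa's theorem, for almost every value of $\tau$, the conditional entropy power $e_\tau(t)$ of $Y^{(t)}$ is concave in $t$. Let $j_\tau=e_\tau'(1)/e_\tau(1)$, using the right derivative. Then
$$0<e_\tau(t)\le e_\tau(1)\,(1-j_\tau+j_\tau t)\qquad\text{for all }t>0.$$
Letting $t\to0$ and $t\to\infty$ shows that $j_\tau\in[0,1]$. Put $j=\mathbb E j_\tau$. Taking logarithms and applying Jensen's inequality,
$$\varphi(t)\le\varphi(1)+\log(1-j+jt)\qquad(t>0).\tag{7}$$

**Step 3: the downlink rate.** Since $M_1$ is independent of $Y'$,
$$R_1-o(1)\le\bar I(M_1;Y\mid Y')=\bar h(Y\mid Y')-\varphi(1).\tag{8}$$
Let $v\ge1$. Adding independent noise does not decrease entropy, so $\bar h(Y\mid Y')\le\bar h(Y^{(v)}\mid Y')$. Hence
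$$R_1-o(1)\le\bar I(M_1;Y^{(v)}\mid Y')+\varphi(v)-\varphi(1).$$
Now $Y'$, $U$ and $\hat X$ are functions of $\Omega$, which is independent of $M_1$. Therefore
$$\bar I(M_1;Y^{(v)}\mid Y')\le\bar I(M_1;Y^{(v)}\mid\Omega)\le\bar h(X-\hat X+\sqrt vZ)-\log v\le\log(1+s/v).$$
Together with (7), this gives
$$R_1-o(1)\le\log\big[(1+s/v)(1-j+jv)\big].\tag{9}$$

**Step 4: the uplink rate.** The message $M_1$ is independent of $(M_2,V)$, and $h(V_k\mid V^{k-1})\le h(U_k-\hat U_k+N_k)$. By the Gaussian entropy bound and Jensen's inequality,
$$R_2-o(1)\le\bar I(M_2;V)=\bar h(V)+\log b\le\log(1+bu).\tag{10}$$

**Step 5: the sum rate.** Giving $Y'$ to the base station's decoder yields
$$R_2-o(1)\le D(\lambda)+\bar I(M_2;V\mid Y')=D(\lambda)+\bar h(V\mid\tau)+\log b.\tag{11}$$
Let $\tilde V=V+X=X+U+N$. For fixed $M_1$, the map $V\mapsto\tilde V$ shifts each coordinate by a function of the earlier ones. It is therefore a bijection that preserves Lebesgue measure, and $\bar h(V\mid\tau)=\bar h(\tilde V\mid\tau)$.

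Expand the joint entropy of $(\tilde V,Y^{(t)})$ given $\tau$ in both orders:
$$\bar h(\tilde V\mid\tau)=\varphi(t)+\bar h(\tilde V\mid Y^{(t)},\tau)-\bar h(Y^{(t)}\mid\tilde V,\tau).$$
The last two entropies satisfy
$$\bar h(\tilde V\mid Y^{(t)},\tau)\le\bar h(N-\sqrt tZ)=\log(1/b+t),$$
$$\bar h(Y^{(t)}\mid\tilde V,\tau)\ge\bar h(Y^{(t)}\mid M_1,\Omega)=\log t.$$
So (11) becomes
$$R_2-o(1)\le D(\lambda)+\varphi(t)+\log(b+1/t).$$
Add (8), and apply (6) and (7):
$$R_1+R_2-o(1)\le D(\lambda)+\log K(\pi)+\log\big[(b+1/t)(1-j+jt)\big].\tag{12}$$

**Step 6: limits.** The parameters $(\pi,j)$ lie in a compact set. Along a convergent subsequence, (9), (10) and (12) hold in the limit for all $v\ge1$ and $t>0$. Since
$$\inf_{t>0}\,(b+1/t)(1-j+jt)=j+b(1-j)+2\sqrt{bj(1-j)},$$
we obtain (3)–(5). The same compactness argument covers limits of achievable pairs. ∎

## 4. A coding lemma

Both achievability results use the following lemma. It is the block-Markov scheme of [3, Theorem 1], extended by the side-channel and by a symbol-by-symbol relay map. Call a Borel map $F:\mathbb R^m\to\mathbb R^m$ **strictly causal** if $F(y)_k$ depends only on $y_1,\dots,y_{k-1}$.

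**Lemma 6.** Let $T,C,P,G,N,Z$ be independent random vectors in $\mathbb R^m$ with finite second moments, where $T$ is standard Gaussian and $N,Z$ are distributed as the channel noises. Let $F$ be strictly causal, with $F(C+P+N)=F(P+N)$ almost surely. For $A,B\ge0$ put
$$U=\sqrt B\,T+C+P,\qquad X=\sqrt A\,T+G+F(P+N),$$
$$E=P+F(P+N)+Z,\qquad Y=(\sqrt A+\sqrt B)T+C+G+E.$$
Suppose that $\mathbb E\|X\|^2<mS$ and $\mathbb E\|U\|^2<mQ_\lambda$. Then a nonnegative pair lies in $\mathcal C$ if
$$\begin{aligned}R_1&\le\bar I(G;G+E),\\ R_2&\le\bar I(C,P;C+P+N),\\ R_1+R_2&\le D(\lambda)+\bar I(P;P+N)+\bar I(T,C,G;Y).\end{aligned}\tag{13}$$

*Proof.* The vector $E$ is independent of $(T,C,G)$, so
$$R_1\le\bar I(G;G+E)=\bar I(G;Y\mid T,C)\le\bar I(T,C,G;Y).$$
We can therefore write $R_2=R_c+R_d+R_p$ with nonnegative terms satisfying
$$R_d\le D(\lambda),\qquad R_p\le\bar I(P;P+N),\qquad R_1+R_c\le\bar I(T,C,G;Y).$$
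Multiply all rates by a factor slightly below 1. Each constraint is then strict, unless the rates in it are zero, in which case it corresponds to no error event.

*Codebooks.* Use many blocks, each consisting of many groups of $m$ channel uses. In block $i$, the downlink message is $g_i$. The uplink message is $(c_i,d_i,p_i)$, with rates $R_c,R_d,R_p$. Put $w_i=(c_i,d_i)$, and fix $w_0$ and the last $w_i$ in advance. For each block, draw independent codewords
$$T(w_{i-1}),\qquad C(w_{i-1},w_i),\qquad P(w_{i-1},w_i,p_i),\qquad G(w_{i-1},g_i),$$
each i.i.d. across groups with the given law.

*Uplink mobile.* It sends $\sqrt B\,T+C+P$. It also sends all the $d_i$ over the side-channel, using a point-to-point code and a fraction $\lambda$ of its energy.

*Base station.* It knows $w_{i-1}$ from the previous block. Subtracting $\sqrt B\,T$ from its observation leaves $C+P+N$. In each group it sends $\sqrt A\,T+G+F(C+P+N)$, which is possible because $F$ is strictly causal. At the end of the block it decodes $(w_i,p_i)$. By the usual random-coding union bound, this succeeds with high probability because
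$$R_p<\bar I(P;P+N),\qquad R_2<\bar I(C,P;C+P+N).$$

*Downlink mobile.* It first decodes all the $d_i$, and then processes the blocks backward. In block $i$ it knows $w_i$ and $d_{i-1}$, and it decodes $(c_{i-1},g_i)$. Averaged over the $P$ codebook, its channel is memoryless across groups, with additive noise $E$. There are two error events.

- A wrong $c_{i-1}$ gives codewords $(T,C,G)$ that are independent of the output. This requires $R_1+R_c<\bar I(T,C,G;Y)$.
- A correct $c_{i-1}$ with a wrong $g_i$ requires $R_1<\bar I(G;Y\mid T,C)$.

Both conditions hold.

In this analysis we may give the base station the true $w_{i-1}$, since that system agrees with the actual one up to the first decoding error. A transmitter that is about to exceed its energy budget stops transmitting. By the law of large numbers, this has vanishing probability. Finally, the rate lost in the last block vanishes as the number of blocks grows. ∎

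## 5. Proof of Theorem 1

**Achievability.** Fix $\pi$ and $q\in[0,u]$. Apply Lemma 6 with $m=1$, $F=0$, and centered Gaussian $G,P,C$ of variances $s,q,u-q$. To make the power constraints strict, first multiply $\lambda$ and all powers by a factor below 1, and then let that factor tend to 1. The bounds (13) become
$$R_1\le\log\Big(1+\frac s{1+q}\Big),\quad R_2\le\log(1+bu),\quad R_1+R_2\le D(\lambda)+\log\frac{K(\pi)(1+bq)}{1+q}.$$
This is (1) with $\theta=1/(1+q)$, so all $\theta\ge1/(1+u)$ are covered.

At $q=u$, the third bound follows from the first two, because $K(\pi)\ge1+s+u$. Hence $\mathcal R(\pi,\theta)\subseteq\mathcal R(\pi,1/(1+u))$ for all smaller $\theta$. Time-sharing gives $\mathcal R\subseteq\mathcal C$.

**A reduction.** Take $\lambda=A=B=0$, with $\theta=1$ or $\theta=1/(1+Q)$. This shows that $\mathcal R$ contains both single-user segments, $[0,\log(1+S)]\times\{0\}$ and $\{0\}\times[0,\log(1+bQ)]$. So in proving a gap $(\delta_1,\delta_2)$ we may assume that $R_1>\delta_1$ and $R_2>\delta_2$.

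Fix such a pair in $\mathcal C$, with $\pi$ and $j$ from Proposition 5. The second bound of (1) holds by (4). It suffices to find parameters with the same $u$ for which the pair exceeds the first bound of (1) by at most $\delta_1$, and the third by at most $\delta_1+\delta_2$.

**Part (a).** Let $\theta\in(0,1)$. Taking $v=1/\theta$ in (3) gives
$$2^{R_1}\le(1+\theta s)\,\ell_1,\qquad \ell_1=1-j+\frac j\theta.$$
By Cauchy–Schwarz,
$$\Big(\sqrt j+\sqrt{b(1-j)}\Big)^2\le\big(\theta+b(1-\theta)\big)\,\ell_2,\qquad \ell_2=\frac j\theta+\frac{1-j}{1-\theta}.$$
So the two excesses are at most $\log\ell_1$ and $\log\ell_2$.

Fix $x>1$. If $j>0$, choose $\theta=j/(x-1+j)$. Then $\ell_1=x$ and
$$\ell_2=\frac{(x-1+j)(x-j)}{x-1}\le\frac{(x-\frac12)^2}{x-1}.$$
If $j=0$, choose $\theta=\frac12$. Then $\ell_1=1$ and $\ell_2=2\le(x-\frac12)^2/(x-1)$.

For $x=\frac32$ we get $\ell_1\le\frac32$ and $\ell_2\le2=\frac32\cdot\frac43$. This proves the first claim.

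For $x=1.42$ we get $\ell_1\le1.42$ and $\ell_2\le0.8464/0.42<2.0164=1.42^2$. Since $\log1.42<0.506$, this proves the second claim.

**Part (b).** Choose $\theta=1$. The first bound of (1) is (3) with $v=1$. By Cauchy–Schwarz, $(\sqrt j+\sqrt{b(1-j)})^2\le1+b$. So the third bound is exceeded by at most $\log(1+b)$.

**Part (c).** Let $\pi'$ be $\pi$ with $(A,s)$ replaced by $A'=(1-\varepsilon)A$ and $s'=s+\varepsilon A$. Then
$$s'\ge s,\qquad s'\ge\varepsilon S\ge\varepsilon^{-2},\qquad K(\pi')\ge(1-\varepsilon)K(\pi).$$
Choose $\theta=(1-\varepsilon)j+\varepsilon(1-j)$, so that $1-\theta=\varepsilon j+(1-\varepsilon)(1-j)$.

Apply (3) with $v=\varepsilon s'\ge1/\varepsilon$:
$$2^{R_1}\le(1+\varepsilon)\Big(\frac{1-j}\varepsilon+js'\Big)\le(1+\varepsilon)\,s'\big(\varepsilon(1-j)+j\big)\le\frac{\theta s'}{(1-\varepsilon)^2}.$$
Next, Cauchy–Schwarz and $1/\varepsilon\le b\varepsilon$ give
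$$\Big(\sqrt j+\sqrt{b(1-j)}\Big)^2\le\frac j\varepsilon+\frac{b(1-j)}{1-\varepsilon}\le b\Big(\varepsilon j+\frac{1-j}{1-\varepsilon}\Big)\le\frac{b(1-\theta)}{(1-\varepsilon)^2}.$$
So for $\mathcal R(\pi',\theta)$, the first excess is at most $2\log\frac1{1-\varepsilon}=\delta$. The sum-rate excess is at most $3\log\frac1{1-\varepsilon}\le2\delta$. ∎

## 6. Proof of Theorem 2

The factor $\theta+b(1-\theta)$ in (1) is at most $\max\{1,b\}$. We must raise it to $1+b$.

The uplink will send the orbit of a map that multiplies by an integer $\nu$ modulo $\Delta$. The base station can then predict each symbol from its noisy observation of the previous one. It uses this prediction to change the expansion factor seen by the downlink mobile from $\nu$ to a smaller integer $\mu$. This lowers the entropy of the interference, at the price of forwarding some noise. The net factor is about $\nu^2/(\mu^2+(\nu-\mu)^2/b)$, which equals $1+b$ when $\nu=(1+b)\mu$.

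**Lemma 7.** Let $0<\eta\le\frac12$, $\eta\le b\le1/\eta$ and $\Delta=20\eta^{-5}$. There exist

- an integer $m$,
- a centered random vector $P\in\mathbb R^m$ with $|P_k|\le\Delta/2$, and
- a strictly causal, $\Delta\mathbb Z^m$-periodic map $F$ with $|F(y)_k|\le\Delta$,

such that $E=P+F(P+N)+Z$ satisfies
$$\bar I(P;P+N)-\bar h(E)\ge\log(1+b)-O(\eta).$$

*Proof.* Let $[x]$ be the representative of $x$ modulo $\Delta$ in $[-\Delta/2,\Delta/2)$. Put
$$\mu=\lceil1/\eta\rceil,\qquad r=\lceil b\mu\rceil,\qquad \nu=\mu+r.$$
Then $\nu\le5\eta^{-2}$, and so
$$\frac{4\nu}{\eta\Delta}\le\eta^2.\tag{14}$$
Also, $\mathbb E|N_k|$ and $\mathbb E|Z_k|$ are at most $1/\eta$.

Let $P_1$ be uniform on $[-\Delta/2,\Delta/2)$, and set $F(y)_1=0$. For $k\ge2$ define
$$P_k=[\nu P_{k-1}],\qquad F(y)_k=\big[\mu\big(F(y)_{k-1}+y_{k-1}\big)\big]-[\nu y_{k-1}].$$
Multiplication by a nonzero integer preserves the uniform law modulo $\Delta$, so each $P_k$ is uniform. The map $F$ is strictly causal and bounded by $\Delta$. It is periodic by induction on $k$, because $\mu$ and $\nu$ are integers.

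We need two elementary facts.

*Fact 1.* If $\kappa$ is integer-valued and $\mathbb E|\kappa|\le\eta^2$, then $H(\kappa)=O(\eta)$.

Indeed, put $\gamma=\eta^2$ and compare with the probability mass function $i\mapsto\frac{1-\gamma}{1+\gamma}\gamma^{|i|}$. This gives $H(\kappa)\le\gamma\log\frac1\gamma+\log\frac{1+\gamma}{1-\gamma}$.

*Fact 2.* Define the integer $\kappa(x,z)$ by $[x+z]=[x]+z+\Delta\,\kappa(x,z)$. If $z$ is fixed and $x$ is uniform modulo $\Delta$, then $\mathbb E|\kappa(x,z)|=|z|/\Delta$.

Indeed, $[x+z]$ and $[x]$ have the same law, so $\mathbb E\kappa(x,z)=-z/\Delta$. Moreover, $\kappa(x,z)$ is always zero or of the sign opposite to $z$.

**Information at the base station.** For $1\le k<m$, the digit $a_k=(\nu P_k-P_{k+1})/\Delta$ is an integer, and
$$P_1=\Delta\sum_{k=1}^{m-1}a_k\nu^{-k}+\nu^{-(m-1)}P_m.$$
The digits confine $P_1$ to an interval of length $\Delta\nu^{-(m-1)}$. So each digit string has probability at most $\nu^{-(m-1)}$, and
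$$H(a_1,\dots,a_{m-1})\ge(m-1)\log\nu.$$

Let $\hat a_k$ be the integer nearest to
$$\frac{\nu(P_k+N_k)-(P_{k+1}+N_{k+1})}\Delta=a_k+\frac{\nu N_k-N_{k+1}}\Delta.$$
Then $|\hat a_k-a_k|\le2|\nu N_k-N_{k+1}|/\Delta$, which has mean at most $\eta^2$ by (14). Fact 1 gives $H(a_k\mid P+N)=O(\eta)$. The digits are functions of $P$, so
$$\bar I(P;P+N)\ge\frac{m-1}m\log\nu^2-O(\eta).\tag{15}$$

**Entropy at the downlink mobile.** Take $y=P+N$. Then
$$F(y)_{k-1}+y_{k-1}=E_{k-1}+N_{k-1}-Z_{k-1},\qquad [\nu y_{k-1}]=[P_k+\nu N_{k-1}].$$
Hence, for $k\ge2$,
$$\begin{aligned}E_k&=\big[\mu E_{k-1}+\mu(N_{k-1}-Z_{k-1})\big]-[P_k+\nu N_{k-1}]+P_k+Z_k\\&=[\mu E_{k-1}]+\zeta_k+\Delta\kappa_k,\end{aligned}\tag{16}$$
where
$$\zeta_k=Z_k-\mu Z_{k-1}-rN_{k-1},$$
$$\kappa_k=\kappa\big(\mu E_{k-1},\,\mu(N_{k-1}-Z_{k-1})\big)-\kappa(P_k,\nu N_{k-1}).$$

Condition on the whole noise vectors $(N,Z)$. Then $E_1=P_1+Z_1$ is uniform modulo $\Delta$. By (16), $E_k\equiv\mu E_{k-1}+\zeta_k\pmod\Delta$, so every $E_k$ is uniform modulo $\Delta$. The same holds for $\mu E_k$ and $P_k$. Apply Fact 2 conditionally, then average over the noise and use (14):
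$$\mathbb E|\kappa_k|\le\frac{\mu\,\mathbb E|N_{k-1}-Z_{k-1}|+\nu\,\mathbb E|N_{k-1}|}\Delta\le\eta^2.$$
By (16) and Fact 1,
$$h(E_k\mid E_{k-1})\le h(\zeta_k+\Delta\kappa_k)\le h(\zeta_k\mid\kappa_k)+H(\kappa_k)\le h(\zeta_k)+O(\eta).$$
The variable $\zeta_k$ is Gaussian with variance $\sigma^2=1+\mu^2+r^2/b$. The chain rule gives
$$\bar h(E)\le\frac1m\log(1+\Delta^2)+\frac{m-1}m\log\sigma^2+O(\eta).\tag{17}$$

**Conclusion.** We have $b\mu\le r\le b\mu+1$ and $1/b\le1/\eta\le\mu$. Therefore $\nu\ge(1+b)\mu$ and
$$\sigma^2\le(1+b)\mu^2+2\mu+1+1/b\le(1+b)\mu^2(1+4\eta).$$
So $\nu^2/\sigma^2\ge(1+b)/(1+4\eta)$. Subtract (17) from (15), and take $m$ large. ∎

**Proof of Theorem 2.** Let $0<\eta\le\frac12$ and $L=c_1\log(1/\eta)$, where $c_1$ is a sufficiently large absolute constant. We show that, for an absolute constant $c_0\ge1$, a nonnegative pair is achievable if
$$R_1\le\log S-L,\qquad R_2\le\log(bQ_\lambda)-L,\qquad R_1+R_2\le\Sigma(\lambda)-c_0\eta.\tag{18}$$
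The theorem then follows on taking $\eta=\varepsilon/c_0$.

We may assume that $S\ge2^L$ and $bQ_\lambda\ge2^L$, since otherwise no nonnegative pair satisfies (18). Put $A=(1-\eta)S$ and $B=(1-\eta)Q_\lambda$. Since $S\ge1/\eta$,
$$\log(\sqrt A+\sqrt B)^2\ge\log\big(1+(\sqrt S+\sqrt{Q_\lambda})^2\big)-O(\eta).\tag{19}$$

*Case 1: $b<\eta$ or $b>1/\eta$.* Use (1) with $s=\eta S$ and $u=\eta Q_\lambda$. Take $\theta=1$ if $b<\eta$, and $\theta=\eta$ if $b>1/\eta$. In both cases
$$\theta+b(1-\theta)\ge(1-\eta)^2(1+b).$$
By (19), the three bounds in (1) are at least $\log(\eta^2S)$, $\log(\eta bQ_\lambda)$ and $\Sigma(\lambda)-O(\eta)$. So (18) is achievable.

*Case 2: $\eta\le b\le1/\eta$.* Use Lemma 6 with $m,P,F$ from Lemma 7. Let $G$ have i.i.d. centered Gaussian coordinates of variance $\eta S/2$. Let $C$ have i.i.d. coordinates, uniform on
$$\Delta\cdot\{-J,\dots,J\},\qquad J=\Big\lfloor\sqrt{\eta Q_\lambda/2}\,\big/\Delta\Big\rfloor.$$
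Periodicity gives $F(C+P+N)=F(P+N)$.

We have $S\ge2^L$ and $Q_\lambda\ge\eta2^L$. For $c_1$ large, both $\eta S/2$ and $\eta Q_\lambda/2$ therefore exceed $\Delta^2$. So the power constraints hold:
$$\tfrac1m\mathbb E\|X\|^2\le A+\tfrac{\eta S}2+\Delta^2<S,\qquad \tfrac1m\mathbb E\|U\|^2\le B+\tfrac{\eta Q_\lambda}2+\tfrac{\Delta^2}4<Q_\lambda.$$
It remains to estimate the three bounds in (13).

For the first, $\mathbb E E_k^2\le1+3\Delta^2$. So for $c_1$ large,
$$\bar I(G;G+E)\ge\bar h(G)-\bar h(E)\ge\log\frac{\eta S/2}{1+3\Delta^2}\ge\log S-L.$$

For the second, we use the dithering argument of Ozarow and Wyner [13]. Let $\Theta$ be uniform on $[-\Delta/2,\Delta/2)^m$ and independent of everything else. Then $C+\Theta$ determines $C$, and it is uniform on a cube of side $(2J+1)\Delta\ge\sqrt{\eta Q_\lambda/2}$. So for $c_1$ large,
$$\begin{aligned}\bar I(C,P;C+P+N)&\ge\bar I(C;C+N)=\bar I(C+\Theta;C+N)\\&\ge\bar h(C+\Theta)-\bar h(\Theta-N)\\&\ge\log\frac{\eta Q_\lambda/2}{2\pi e\,(\Delta^2/12+1/\eta)}\ \ge\ \log(bQ_\lambda)-L.\end{aligned}$$

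For the third, $\bar I(T,C,G;Y)=\bar h(Y)-\bar h(E)$. Also $\bar h(Y)\ge\log(\sqrt A+\sqrt B)^2$, because $Y$ contains the independent summand $(\sqrt A+\sqrt B)T$. By Lemma 7 and (19), the third bound is at least
$$D(\lambda)+\log(\sqrt A+\sqrt B)^2+\bar I(P;P+N)-\bar h(E)\ge\Sigma(\lambda)-O(\eta).$$
So (18) is achievable in this case too. ∎

## 7. Proofs of the corollaries

**Corollary 3.** The upper bound is (2). For the lower bound, let $\lambda^*$ maximize $\Sigma$, and put
$$\varepsilon=(10/\Lambda)^{1/(2c+1)},\qquad \lambda=(1-\varepsilon)\lambda^*.$$
For large $\Lambda$ we have $\varepsilon\le\frac12$. Then $Q_\lambda\ge\max\{Q_{\lambda^*},\varepsilon Q\}$ and $D(\lambda)\ge D(\lambda^*)+W\log(1-\varepsilon)$. Hence
$$\Sigma(\lambda)\ge\Sigma(\lambda^*)-2W\varepsilon.$$

Both $S$ and $bQ_\lambda$ are at least $\varepsilon\Lambda\ge\varepsilon^{-c}$. So the two individual rate bounds in Theorem 2 are nonnegative. Their sum is at least $\Sigma(\lambda)$, because
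$$\frac{2^{\Sigma(\lambda)}}{S\,bQ_\lambda}\le\frac{2^{D(1)}\cdot5\max\{S,Q\}\,(1+b)}{S\,b\,\varepsilon Q}\le\frac{10}{\varepsilon\Lambda}=\varepsilon^{2c}.$$
Theorem 2 therefore gives an achievable pair with sum rate
$$\Sigma(\lambda)-\varepsilon\ge\Sigma(\lambda^*)-(1+2W)\varepsilon.$$
This proves the claim with $c'=1/(2c+1)$. With no side-channel, $\Sigma$ is maximized at $\lambda=0$, which gives the stated formula. ∎

**Corollary 4.** Here $D=0$ and $\Lambda=S$. Corollary 3 gives
$$C_{\rm sum}=\log\big(2(1+4S)\big)-o(1)=\log S+3+o(1).$$

(a) Suppose that $X$ depends only on $M_1$. Then $X$ and $U$ are independent, so $\bar h(Y)\le\log(1+2S)$. Since $b=1$, we also have $\bar h(Y\mid M_1)=\bar h(U+Z)=\bar h(V)$. The output $Y'$ is pure noise, so Fano's inequality gives
$$R_1+R_2\le\log(1+2S)=\log S+1+o(1).$$

(b) When $b=1$, the third bound in (1) is $\log K(\pi)\le\log(1+4S)=\log S+2+o(1)$. The same bound holds on the closed convex hull. ∎

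## 8. What remains open

The exact capacity region at finite SNR is still unknown. The best equal per-user gap for $\mathcal R$ lies between $0.5$ and $0.506$. When $b$ is of constant order, Theorem 2 excludes strips along the two individual rate bounds, and there we have only the constant gaps of Theorem 1. The constant $c$ is large and has not been optimized, so Theorem 2 is an asymptotic result. Theorem 1(a) and (b) apply at every SNR.
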